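\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\bbox}{\ \hfill\rule[-1mm]{2mm}{3.2mm}}

\title{On the number of generators of the Bautin ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathcal{B}_n$ be the ideal generated by the Lyapunov constants of the planar polynomial differential systems of degree $n$ with a linear part of center type. We prove that, for large $n$, every generating set of $\mathcal{B}_n$ has more than $1.6^n$ elements. Hence no polynomial in the degree bounds the number of essential Lyapunov constants, or the Bautin index. For systems with homogeneous nonlinearities and for trigonometric Abel equations we obtain the lower bound $1.6^{\sqrt{n}}$.
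\end{abstract}

{\small{\noindent 2020 {\it AMS Subject Classification:} 34C07, 34C05, 34C14, 34M35.}}

\section{Statement of the results}

Consider the real planar system
\begin{equation}\label{sys}
\dot{x}\,=\,-y+P(x,y),\qquad \dot{y}\,=\,x+Q(x,y),
\end{equation}
where $P,Q$ are polynomials of degree at most $n$ without constant or linear terms, and let $\lambda$ be the list of their $n^2+3n-4$ coefficients. In polar coordinates (\ref{sys}) becomes a $2\pi$--periodic equation for $dr/d\theta$, whose period map is the first return map
\begin{equation}\label{return}
\Pi(r;\lambda)\,=\,r+\sum_{k\geq 2}v_k(\lambda)\,r^k .
\end{equation}
The $v_k$ are polynomials, and the ideal $\mathcal{B}_n\subset\mathbb{R}[\lambda]$ which they generate is the {\em Bautin ideal}. It is also generated by the Lyapunov constants, and its zeros are the systems with a center at the origin, see \cite{IY,RS}.

We write $b(n)$ for the least number of generators of $\mathcal{B}_n$. It equals the number of {\em essential} Lyapunov constants, that is, of those which do not belong to the ideal generated by the preceding ones (see the Appendix). Through this number the method of Bautin \cite{Bautin} bounds the number of limit cycles born at the origin. The Hilbert basis theorem shows that $b(n)$ is finite but gives no estimate. Finding one is a classical part of the center--focus problem, and its most basic form is the question: \emph{is the number of essential Lyapunov constants bounded by a polynomial in the degree?} We answer it in the negative.

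\begin{theorem}\label{main}
If $m\geq 1$ and $n\geq 4m+1$, then
\[
b(n)\,\geq\,\binom{3m}{m}.
\]
In particular $b(n)>1.6^n$ for all sufficiently large $n$.
\end{theorem}

For instance, in degree $17$ there are $336$ coefficients and at least $495$ essential constants. In degree $41$ there are $1800$ coefficients and more than thirty million essential constants. The same lower bound holds for the {\em Bautin index}, the least $K$ such that the first $K$ Lyapunov constants generate $\mathcal{B}_n$. It also holds for the number of generators of $\mathcal{B}_n$ in the ring of analytic germs at the linear center.

The theorem concerns the ideal itself. It gives no new bound for the cyclicity of the origin or for the order of a weak focus, which are related to integral closures \cite{HRT} and to radicals, respectively. Nor do we obtain an upper bound for $b(n)$.

Bautin \cite{Bautin} proved that $b(2)=3$. Lower bounds in higher degree have come from the construction of small limit cycles: eleven \cite{Zoladek} and then twelve \cite{GGT} for $n=3$, and a number quadratic in $n$ in general, starting with Otrokov \cite{Otrokov}. Weak foci of high order \cite{QY} give a quadratic lower bound for the Bautin index. As far as we know, no bound of more than polynomial growth has been available for either quantity. This would remain so even if the $cn^4$ nested limit cycles recently found by Lundberg \cite{Lundberg} were counted as small ones. A count of parameters led Gin\'e \cite{Gine1,Gine2} to conjecture that the number of constants needed is $n^2+3n-7$, a value which the cubic example of \cite{GGT} exceeds by one. Theorem \ref{main} shows that, for the generators of the ideal, this count is too small by an exponential factor.

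Our starting point is an idea of Gavrilov, Gin\'e and Grau \cite{GGG}. A dilatation which preserves the unperturbed foliation conjugates the return map of a perturbation to that of a rescaled perturbation, and comparing the lowest order terms constrains the Poincar\'e--Pontryagin--Melnikov function. In \cite{GGG} the dilatations are real, and they force the first such function to be a sum of monomials. We use instead the complex dilatation
\begin{equation}\label{dil}
(z,w)\mapsto(\rho\,z,\rho^{-1}w),\qquad z=x+iy,\quad w=x-iy,\quad \rho=e^{2\pi i/q}.
\end{equation}
It forces the first $q-1$ functions to vanish, in accordance with the classical rotational invariance of the Lyapunov constants \cite{RS}. The next function is a form of degree $q$ in the parameters, and we show that its values span a space of exponential dimension. For this we continue it analytically, in the manner of Ilyashenko \cite{Ilya} and of Gavrilov and Iliev \cite{GI}.

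To state the result behind Theorem \ref{main}, fix integers $q\geq 2$ and $N\geq s\geq 1$, and consider the complex equation
\begin{equation}\label{model}
\frac{dh}{dz}\,=\,\frac{U(h,z^q;a)}{V(h,z^q)} .
\end{equation}
Here $U(h,\xi;a)$ is a polynomial which is linear and homogeneous in the parameter $a\in\mathbb{C}^s$, and $V(h,\xi)$ is a polynomial of degree $N+1$ in $\xi$. We call a value $h$ {\em regular} if $V(h,\cdot)$ has $N+1$ distinct nonzero roots. Let $h_*$ be a regular value and let $\xi_0(h),\ldots,\xi_N(h)$ be the roots for $h$ near $h_*$. We suppose that $|\xi_0(h_*)|<R^q<|\xi_k(h_*)|$ for some $R>0$ and all $k\geq 1$, and that the following conditions hold.
\begin{itemize}
\item[(H1)] Every permutation of the roots is produced by continuation along a loop of regular values. Moreover, for some value $h_c$ the polynomial $V(h_c,\cdot)$ has one double root and $N-1$ simple roots, all nonzero.
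\item[(H2)] $U(h,\xi_0(h);a)=\ell_0(a)\,(h-h_*)^{q-1}+O((h-h_*)^q)$, where $\ell_0$ is a nonzero linear form.
\item[(H3)] The linear forms $\ell_k(a)=U(h_*,\xi_k(h_*);a)$, $k=1,\ldots,s$, are linearly independent.
\end{itemize}

\begin{theorem}\label{span}
For $h$ near $h_*$ and $a$ near $0$, the holonomy of $(\ref{model})$ along the circle $|z|=R$ has the form
\[
h\mapsto h+M(h;a)+O(|a|^{q+1}),
\]
where $M$ is a form of degree $q$ in $a$. When $h$ ranges over an arbitrarily small neighborhood of $h_*$, the forms $M(h;\cdot)$ span a vector space of dimension at least $\binom{s+q-2}{q-1}$.
\end{theorem}

{\bf Example} \emph{Let $q=2m+1$, $s=m+1$ and $A(x)=a_1+a_2x+\cdots+a_sx^{s-1}$. Given a small $c>0$, define the linear forms $\nu_j=\nu_j(a)$ and the polynomial $S$ by
\[
x\,(x-c)^{q-1}A(x)=\sum_{j=1}^{q+m}\nu_j\,x^j,\qquad
S=\sum_{j=1}^{q-1}\nu_j\,(zw)^j+z^q\sum_{j=0}^{m}\nu_{q+j}\,(zw)^j .
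\]
Then
\begin{equation}\label{family}
\dot z\,=\,i\,z\,(1-w^q),\qquad \dot w\,=\,-i\,(w-q\,z^{q-1})(1-w^q)+i\,S(z,w)
\end{equation}
is a system of the form $(\ref{sys})$, of degree $4m+1$, with complex coefficients. For $a=0$ it has the first integral $h=zw-z^q$ and is invariant under $(\ref{dil})$.}
\medskip

We prove Theorem \ref{main} by applying Theorem \ref{span} to this family.

Two smaller classes of equations are often used as models for the center--focus problem. The first consists of the systems (\ref{sys}) in which $P$ and $Q$ are homogeneous of degree $n$. The second consists of the Abel equations
\begin{equation}\label{abel}
\frac{dr}{d\theta}\,=\,\alpha(\theta)\,r^2+\beta(\theta)\,r^3,
\end{equation}
where $\alpha,\beta$ are real trigonometric polynomials of degree at most $n$. Each class has a return map (\ref{return}) and a Bautin ideal in the ring of its own coefficients. Let $b_{\rm hom}(n)$ and $b_{\rm Abel}(n)$ be the least numbers of generators of these two ideals.

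\begin{theorem}\label{special}
Let $q\geq 3$ be odd.
\begin{enumerate}
\item[{\rm (a)}] If $n\geq 8q^2$, then $b_{\rm hom}(n)\geq\binom{2q-2}{q-1}$.
\item[{\rm (b)}] If $n\geq 5q^2$, then $b_{\rm Abel}(n)\geq\binom{2q-2}{q-1}$.
\end{enumerate}
In particular both numbers exceed $1.6^{\sqrt n}$ for all sufficiently large $n$.
\end{theorem}

Sibirskii \cite{Sibirskii} proved that $b_{\rm hom}(3)=5$, and the count of parameters in \cite{Gine1,Gine2} suggests the value $2n-1$. For Abel equations with polynomial, rather than trigonometric, coefficients the Bautin ideal is studied in \cite{BFY}. That case is not covered by Theorem \ref{special}.

\section{Proofs}

The map (\ref{return}) is also defined for complex $\lambda$, with the same polynomials $v_k$. One lets $r$ be complex and keeps $\theta$ real, so that $z=re^{i\theta}$ and $w=re^{-i\theta}$.

If a map has the form $h+M(h;a)+O(|a|^{k+1})$, with $M$ a form of degree $k\geq1$ in $a$, then conjugation by a holomorphic map $h+O(|a|)$ preserves this form and does not change $M$. A change of coordinate which is independent of $a$ multiplies each form $M(h;\cdot)$ by a nonzero number. We use these two facts freely.

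The next lemma applies to each of our three Bautin ideals.

\begin{lemma}\label{count}
Let $a\mapsto\lambda(a)$ be a complex affine map such that $\Pi(r;\lambda(a))$ is holomorphic for $|r|<r_1$ and small $a$. Suppose that, for $r$ in a nonempty open subset $\Delta$ of this disc,
\[
\Pi(r;\lambda(a))=r+\widetilde M(r;a)+O(|a|^{q+1}),
\]
where $\widetilde M$ is a form of degree $q$ in $a$. Then every generating set of the Bautin ideal has at least $\dim{\rm span}\{\widetilde M(r;\cdot):r\in\Delta\}$ elements.
\end{lemma}
{\em Proof.} By the identity principle, the terms of degree less than $q$ in $a$ of $\Pi(r;\lambda(a))-r$ vanish in the whole disc. Hence $v_k(\lambda(a))=O(|a|^q)$ for all $k$, and so $g(\lambda(a))=O(|a|^q)$ for every $g$ in the ideal. Let $[g]$ denote the part of degree $q$ of $g(\lambda(a))$. If $g_1,\ldots,g_b$ generate the ideal and $v_k=\sum_jf_{kj}\,g_j$, then
\[
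[v_k]=\sum_{j=1}^{b}f_{kj}(\lambda(0))\,[g_j].
\]
Therefore $\widetilde M(r;\cdot)=\sum_k[v_k]\,r^k$ lies in the span of $[g_1],\ldots,[g_b]$ for every $r$. \bbox
\medskip

{\em Proof of Theorem} \ref{main}. We use Theorem \ref{span}, whose proof is given below. Consider the family (\ref{family}). For $a=0$ it does not involve $c$. We may therefore first fix $r_1>0$ such that the polar equation with $a=0$ can be integrated over $[0,2\pi]$ whenever $|r(0)|\leq r_1$. Then we take a small $r_*\in(0,r_1)$, put $h_*=r_*^2-r_*^q$, and let $c$ be the root of $x-x^q=h_*$ which is close to $0$. The map $\Pi(r;\lambda(a))$ is holomorphic for $|r|<r_1$ and small $a$.

Where $z\neq0$ we use the coordinates $z$ and $h=zw-z^q$. Write $\xi=z^q$ and $u=zw=h+\xi$. Since $\dot h=izS$ and $1-w^q=(\xi-u^q)/\xi$, the foliation defined by (\ref{family}) is given by (\ref{model}) with
\[
U=\xi\,\Bigl(\sum_{j=1}^{q-1}\nu_j\,u^j+\xi\sum_{j=0}^{m}\nu_{q+j}\,u^j\Bigr),\qquad V=\xi-u^q .
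\]
Here $N=q-1=2m\geq s$. The equation $V=0$ is equivalent to $u-u^q=h$. Thus, if $x_0(h),\ldots,x_{q-1}(h)$ are the solutions of $x-x^q=h$, numbered so that $x_0(h_*)=c$, we have
\begin{equation}\label{roots}
\xi_k=x_k-h=x_k^q,\qquad U(h,\xi_k;a)=x_k^{q+1}\,(x_k-c)^{q-1}A(x_k).
\end{equation}
As $r_*\to0$ we have $c\sim r_*^2$, while the other $x_k(h_*)$ tend to the distinct roots of $x^{q-1}=1$. So $h_*$ is regular and we can take $R=r_*$.

The polynomial $x-x^q$ has $q-1$ simple critical points, given by $x^{q-1}=1/q$. Its critical values $(1-1/q)\,x$ are distinct and nonzero. Its monodromy group is thus transitive and generated by transpositions, so it is the full symmetric group. Any critical value serves as $h_c$, and (H1) holds. By (\ref{roots}) and $x_0'(h_*)\neq0$, condition (H2) holds with $\ell_0$ a nonzero multiple of $A(c)$. Finally, $\ell_1,\ldots,\ell_s$ are nonzero multiples of the values of $A$ at $s$ distinct points, which gives (H3).

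It remains to compare $\Pi$ with the holonomy of Theorem \ref{span}. For $a=0$ the function $h$ is a first integral, so $\Pi$ is the identity. The solution of the polar equation which starts at $r_*$ is then a closed path in the leaf $h=h_*$, along which $z=r_*e^{i\theta}(1+O(r_*))$. This path is homotopic to the circle $|z|=r_*$ inside an annulus which contains neither $0$ nor a zero of $V(h_*,z^q)$.

For $r$ near $r_*$, the map $\Pi$ is the holonomy along this path computed on the line $z=w$. The map of Theorem \ref{span} is the same holonomy computed on the line $z=r_*$. Both lines cross the leaf transversally at $(r_*,r_*)$. If we parameterize both by $h$, the passage from one to the other along the leaves of (\ref{family}) is a map $h+O(|a|)$. Consequently
\[
\Pi(r;\lambda(a))=r+\frac{M(r^2-r^q;a)}{2r-q\,r^{q-1}}+O(|a|^{q+1})
\]
for $r$ near $r_*$. Lemma \ref{count} and Theorem \ref{span} now give
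\[
b(n)\geq\binom{s+q-2}{q-1}=\binom{3m}{m}.
\]
The last assertion follows by taking $m=\lfloor(n-1)/4\rfloor$, because $\binom{3m}{m}\geq(27/4)^m/(3m+1)$ and $27/4>1.6^4$. \bbox
\medskip

{\em Proof of Theorem} \ref{span}. Let $F(h,z;a)$ denote the right-hand side of (\ref{model}). By the {\em poles} at level $h$ we mean the zeros of $V(h,z^q)$. Since $h_*$ is regular, all but finitely many values are regular.

Let $\gamma$ be a path in the $z$--plane which avoids the poles at level $h_0$. Integration of (\ref{model}) along $\gamma$ defines a map $T_\gamma(h;a)=h+O(|a|)$, holomorphic near $(h_0,0)$. Its germ depends only on the homotopy class of $\gamma$, with fixed end points, in the complement of the poles.

A closed disc $D$ in the $\xi$--plane, bounded by a smooth Jordan curve, will be called {\em admissible} at a regular value $h_0$ if its interior contains $0$ and one root of $V(h_0,\cdot)$, while the other roots lie outside $D$. The set $\widetilde D=\{z:z^q\in D\}$ is then a disc, invariant under multiplication by $\rho=e^{2\pi i/q}$. The disc $|\xi|\leq R^q$ is admissible at $h_*$.

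\begin{lemma}\label{vanish}
Let $D$ be admissible at $h_0$ and let $\gamma$ be the positively oriented boundary of $\widetilde D$. Then
\[
T_\gamma(h;a)=h+M_D(h;a)+O(|a|^{q+1}),
\]
where $M_D$ is a form of degree $q$ in $a$. The germ $M_D$ depends only on the free homotopy class of $\gamma$ in the complement of the poles.
\end{lemma}
{\em Proof.} The dilatation $z\mapsto\rho z$ transforms equation (\ref{model}) with parameter $a$ into the same equation with parameter $\rho a$. Hence
\[
T_{\rho\gamma}(h;a)=T_\gamma(h;\rho a).
\]
But $\rho\gamma$ is the loop $\gamma$ with another base point, so $T_{\rho\gamma}(\cdot\,;a)$ is conjugate to $T_\gamma(\cdot\,;a)$ by a map $h+O(|a|)$. If the first nonzero term of $T_\gamma(h;a)-h$ has degree $k\geq1$ in $a$, the comparison of the two sides gives $\rho^k=1$. Thus $k\geq q$. The last statement holds because freely homotopic loops also have holonomies which are conjugate by a map $h+O(|a|)$. \bbox
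\medskip

This proves the first assertion of the theorem, with $M=M_D$ for the disc $|\xi|\leq R^q$. Let $W$ be the span of the forms $M(h;\cdot)$ for $h$ in a small neighborhood of $h_*$. A linear functional which vanishes on $W$ also annihilates every analytic continuation of $M$. Therefore all these continuations take their values in $W$.

The continuations are described by moving the disc. Let $h(t)$, $0\leq t\leq 1$, be a smooth path of regular values starting at $h_*$. The points $0,\xi_0,\ldots,\xi_N$ move without collisions, so their motion extends to a smooth isotopy of the plane. This isotopy carries the initial disc to discs $D_t$ which are admissible at $h(t)$ and contain the continuation of $\xi_0$. For $t'$ close to $t$, the boundaries of $\widetilde D_{t'}$ and $\widetilde D_t$ are freely homotopic in the complement of the poles at level $h(t')$. By Lemma \ref{vanish}, the germs $M_{D_t}$ are the analytic continuation of $M$ along the path.

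At the level $h_*$ these germs can be evaluated. Fix a branch $z_0(h)$ of $\xi_0(h)^{1/q}$ near $h_*$ and put $z_*=z_0(h_*)$.

\begin{lemma}\label{value}
Let $D$ be any disc which is admissible at $h_*$ and contains $\xi_0(h_*)$. Then $F(h_*,\cdot\,;a)$ is holomorphic on $\widetilde D$, and
\[
M_D(h_*;a)=C\,\ell_0(a)\,L_D(a)^{q-1},\qquad L_D(a)=\int_0^{z_*}F(h_*,z;a)\,dz,
\]
where the integral is taken inside $\widetilde D$ and $C\neq0$ is a constant.
\end{lemma}
{\em Proof.} Put $\eta=h-h_*$. In a neighborhood of $\{h_*\}\times\widetilde D$ the function $F$ differs by a holomorphic function from
\[
\sum_{j=0}^{q-1}\frac{\rho^j\,E(h;a)}{z-\rho^jz_0(h)},\qquad
E(h;a)=\frac{U(h,\xi_0(h);a)}{q\,z_0(h)^{q-1}\,V_\xi(h,\xi_0(h))}.
\]
By (H2), $E=\kappa\,\ell_0(a)\,\eta^{q-1}+O(\eta^q)$ with $\kappa\neq0$. Expand $F=\sum_{j\geq0}F_j(z;a)\,\eta^j$. It follows that $F_0,\ldots,F_{q-2}$ are holomorphic on $\widetilde D$. The only singularities of $F_{q-1}$ in $\widetilde D$ are simple poles at the points $\rho^jz_*$, with residues $\rho^j\kappa\,\ell_0(a)$.

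Consider the solution along $\partial\widetilde D$ which starts with $\eta=0$ at a point $z_b$. Write it as $\eta=\eta_1+\eta_2+\cdots$, with $\eta_k$ of degree $k$ in $a$. As each $F_j$ is linear in $a$,
\[
\eta_1'=F_0,\qquad
\eta_k'=\sum_{j=1}^{k-1}F_j\sum_{k_1+\cdots+k_j=k-1}\eta_{k_1}\cdots\eta_{k_j}\quad(k\geq2).
\]
By induction, $\eta_1,\ldots,\eta_{q-1}$ extend holomorphically to $\widetilde D$. In the equation for $\eta_q$, every term except $F_{q-1}\,\eta_1^{q-1}$ is then holomorphic on $\widetilde D$.

Let $L(z)=\int_0^zF_0\,dz$ on $\widetilde D$. We have $\eta_1=L(z)-L(z_b)$. Also $L(\rho z)=\rho L(z)$, since $F_0(\rho z)=F_0(z)$. The residue theorem gives
\[
M_D(h_*;a)=\oint_{\partial\widetilde D}F_{q-1}\,\eta_1^{q-1}\,dz
=2\pi i\,\kappa\,\ell_0(a)\sum_{j=0}^{q-1}\rho^j\bigl(\rho^jL(z_*)-L(z_b)\bigr)^{q-1}.
\]
Since $\sum_j\rho^{j(k+1)}=0$ for $0\leq k\leq q-2$, the last sum equals $q\,L(z_*)^{q-1}$. \bbox
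\medskip

We next determine how $L_D$ changes when $D$ is moved. Let $p$ run over the $qN$ poles which lie above $\xi_1,\ldots,\xi_N$. Decomposing $F(h_*,z;a)$ into partial fractions, we get
\begin{equation}\label{logs}
L_D(a)=L_0(a)+\sum_p\mu_p(a)\,\log\Bigl(1-\frac{z_*}{p}\Bigr).
\end{equation}
The linear form $L_0$ comes from the polynomial part and does not depend on $D$. The form $\mu_p$ is the residue at $p$. It is a nonzero multiple of $\ell_k$ when $p^q=\xi_k(h_*)$ and $1\leq k\leq s$. Each logarithm is the value at $z_*$ of the branch of $\log(1-z/p)$ on $\widetilde D$ which vanishes at $z=0$.

For the moving discs $D_t$, the same rule defines a value of $\log(1-z_0(h)/p(h))$ at $h=h(t)$, which is continuous in $t$. Hence the logarithms in (\ref{logs}) are transformed by analytic continuation in $h$.

\begin{lemma}\label{loops}
For each $k=1,\ldots,s$ there are a pole $p_k$ above $\xi_k$, an integer $e_k\geq1$ and a loop $\Gamma_k$ of regular values, based at $h_*$, with the following properties. Continuation along $\Gamma_k$ brings every pole back to itself, adds $2\pi i\,e_k$ to $\log(1-z_0/p_k)$, and leaves the other logarithms in $(\ref{logs})$ unchanged.
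\end{lemma}
{\em Proof.} Join $h_*$ to $h_c$ by a path whose points, except the last one, are regular. By (H1), after preceding it by a suitable loop we may suppose that the two roots which collide at $h_c$ are the continuations of $\xi_0$ and $\xi_k$. Near $h_c$ all the roots are nonvanishing holomorphic functions of $(h-h_c)^{1/2}$. The same is then true of their $q$--th roots, that is, of all the poles.

If $p$ lies above $\xi_j$ with $j\neq0,k$, then $(z_0/p)^q=\xi_0/\xi_j\neq1$ at $h_c$. The $q$ ratios $z_0/p$ with $p$ above $\xi_k$ tend to the $q$ distinct $q$--th roots of unity. Thus exactly one of the functions $1-z_0/p$ vanishes at $h_c$. Call the corresponding pole $p_k$, and let $e_k$ be the order of this zero in the variable $(h-h_c)^{1/2}$. The required loop follows the path to a point close to $h_c$, turns twice around $h_c$, and comes back. \bbox
\medskip

As the loops $\Gamma_k$ fix all the poles, their effects on the logarithms add up. Let $D$ be the initial disc, and move it along $\Gamma_1^{n_1}\cdots\Gamma_s^{n_s}$. The resulting disc is admissible at $h_*$ and contains $\xi_0(h_*)$. By Lemma \ref{value} and (\ref{logs}),
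\[
\ell_0\,\Bigl(L_D+2\pi i\sum_{k=1}^{s}n_k\,e_k\,\mu_{p_k}\Bigr)^{q-1}\in W
\qquad\mbox{for all }(n_1,\ldots,n_s)\in\mathbb{Z}^s .
\]
This expression is a polynomial in $n_1,\ldots,n_s$. Since its values at all integer points lie in $W$, so do its coefficients. Those of total degree $q-1$ are nonzero multiples of
\[
\ell_0\,\ell_1^{j_1}\cdots\ell_s^{j_s},\qquad j_1+\cdots+j_s=q-1 .
\]
By (H2) and (H3) these $\binom{s+q-2}{q-1}$ forms are linearly independent. Theorem \ref{span} is proved. \bbox

\begin{remark}
The functions $M(\cdot\,;a)$, $a\in\mathbb{C}^s$, span a space of the same dimension as $W$. They fill only a cone of dimension at most $s$ in it, so their linear combinations need not be realized by a perturbation. This is why the argument produces generators of the ideal and not limit cycles.
\end{remark}

{\em Proof of Theorem} \ref{special}. We take $s=q$ and $A(x)=a_1+\cdots+a_qx^{q-1}$, and we write $\tau$ for the independent variable of (\ref{model}). With $\xi=\tau^q$, put
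\[
G=\xi^{-1}+\xi^q,\qquad \Phi=\tau\,(\xi^2-c^2)^{q-1}A(\xi^2).
\]
As $q$ is odd, these Laurent polynomials contain only odd powers of $\tau$. The exponents are bounded in absolute value by $q^2$ in $G$ and by $(2q-1)^2$ in $\Phi$. For a constant $K\neq0$ consider the equation
\begin{equation}\label{second}
\frac{dh}{d\tau}=\frac{K\,h^2\,\Phi}{\tau\,(1+h\,G)}
=\frac{K\,h^2\,\xi\,(\xi^2-c^2)^{q-1}A(\xi^2)}{h+\xi+h\,\xi^{q+1}} .
\end{equation}
It has the form (\ref{model}) with $N=q$. For small $h\neq0$ the denominator has one small root $\xi_0(h)$ and $q$ large simple roots. We fix a small $h_*>0$ and take $R=1$ and $c=\xi_0(h_*)$. As before, the equation with $a=0$ does not involve $c$, so $h_*$ can be chosen inside the domain of the return maps considered below.

The roots of the denominator are the solutions of $G(\xi)=-1/h$. Apart from its poles, the rational function $G$ has $q+1$ critical points. They are simple and are given by $\xi^{q+1}=1/q$. The critical values $(1+1/q)/\xi$ are distinct and nonzero. The monodromy group is again transitive and generated by transpositions, and (H1) follows. Condition (H2) holds with $\ell_0$ a nonzero multiple of $A(c^2)$, because $c\neq0$ and $\xi_0'(h_*)\neq0$. Since $G$ is an odd function of $\xi$, no two roots are opposite. Their squares are therefore distinct, which gives (H3). So Theorem \ref{span} applies to (\ref{second}), with the bound $\binom{2q-2}{q-1}$.

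(a) Write $z=rt$ and $w=r/t$, where $t=e^{i\theta}$. Put $\tau=t^\delta$, with $\delta=1$ if $n$ is even and $\delta=2$ if $n$ is odd. Every power $t^k$ which occurs in $G$ or $\Phi$ satisfies $k\equiv n-1\pmod 2$ and $|k|\leq2(2q-1)^2\leq n-1$. As
\[
r^{n-1}t^k=z^{(n-1+k)/2}\,w^{(n-1-k)/2},
\]
the functions $g=r^{n-1}G$ and $f=r^{n-1}\Phi$ are homogeneous polynomials of degree $n-1$ in $z,w$. The system
\[
\dot z\,=\,i\,z\,(1+g+f),\qquad \dot w\,=\,-i\,w\,(1+g-f)
\]
has homogeneous nonlinearities of degree $n$, and it gives $\dot r=i\,rf$ and $\dot\theta=1+g$. Hence $h=r^{n-1}$ satisfies (\ref{second}) with $K=(n-1)/\delta$. When $\theta$ runs over $[0,2\pi]$, the variable $\tau$ runs $\delta$ times over the unit circle. In the local coordinate $h$, near $r=h_*^{1/(n-1)}$, the return map is thus $h+\delta\,M(h;a)+O(|a|^{q+1})$. Lemma \ref{count} proves (a).

(b) Take $K=1$ and $\tau=e^{i\theta}$. We apply the transformation of Cherkas \cite{Cherkas}, $r=h/(1+hG)$. From $1/r=1/h+G$ and $1/(1+hG)=1-rG$ we see that (\ref{second}) becomes
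\[
\frac{dr}{d\theta}=\Bigl(i\,\Phi-\frac{dG}{d\theta}\Bigr)\,r^2-i\,G\,\Phi\,r^3 .
\]
This is an equation (\ref{abel}) whose complex coefficients are affine in $a$, of degree at most $q^2+(2q-1)^2\leq5q^2$. Its return map is conjugate to the holonomy of (\ref{second}) by $r=h/(1+2h)$, which does not depend on $a$. Lemma \ref{count} proves (b).

Finally, let $q$ be the largest odd integer with $8q^2\leq n$. Then $\binom{2q-2}{q-1}\geq2^{\sqrt{n/2}-O(\log n)}$. The last assertion follows because $2^{1/\sqrt2}>1.6$. \bbox

\appendix
\section{Essential Lyapunov constants}

The proofs above bound the size of an arbitrary generating set of $\mathcal{B}_n$. We recall why its least size coincides with the other counts mentioned in Section 1. The argument is standard, and it also rests on a dilatation.

Call $v_k$ {\em essential} if it does not belong to the ideal $(v_2,\ldots,v_{k-1})$. The Lyapunov constants $L_1,L_2,\ldots$ satisfy
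\[
(L_1,\ldots,L_j)=(v_2,\ldots,v_{2j+1})=(v_2,\ldots,v_{2j+2}),
\]
see \cite{IY,RS}. So there are as many essential Lyapunov constants as essential $v_k$, and the Bautin index is at least this number.

\begin{lemma}
The number of essential $v_k$ equals $b(n)$. It also equals the least number of generators of the ideal generated by $\mathcal{B}_n$ in the ring of analytic germs at $\lambda=0$.
\end{lemma}
{\em Proof.} Give the weight $j-1$ to each coefficient of a monomial of degree $j$ in (\ref{sys}). Conjugating the return map by $(x,y)\mapsto(tx,ty)$, $t>0$, shows that $v_k$ is weight--homogeneous of weight $k-1$.

Let $I$ be the ideal in either of the two rings, and let $\mathfrak{m}$ be the ideal of the functions which vanish at $\lambda=0$. The essential $v_k$ generate $I$. Suppose that a real linear combination of them belongs to $\mathfrak{m}I$, and that $v_k$ occurs in it with a nonzero coefficient. All weights are positive, so taking the parts of weight $k-1$ gives $v_k\in(v_2,\ldots,v_{k-1})$, a contradiction. Hence the essential $v_k$ form a basis of the vector space $I/\mathfrak{m}I$. Every generating set of $I$ spans this space, and so it has at least as many elements. \bbox

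\end{document}
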